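\documentclass[10pt,a4paper,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\ZZ{\mathbb{Z}}
\def\SL{\mathrm{SL}_2(\ZZ)}
\def\cA{\mathcal{A}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}

\title{\large\bfseries EMBEDDING 3-MANIFOLDS IN GRAPH MANIFOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quotation}\noindent\small\textsc{Abstract}.
It is known that one can decide whether a triangulated 3-manifold embeds in the 3-sphere. We prove the same when the target is any closed orientable irreducible graph manifold containing an incompressible torus. The algorithm extends to a class of targets that includes a finite cover of every closed orientable 3-manifold.
\end{quotation}

\section{\normalsize INTRODUCTION}

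Fix a closed orientable 3-manifold $M$. The \emph{embedding problem} for $M$ takes a triangulated compact 3-manifold $X$ and asks whether $X$ is homeomorphic to a submanifold of $M$. A positive answer can always be confirmed by searching through subdivisions of $M$. The difficulty is to know when the search may be abandoned. Handlebodies can be glued to $\partial X$ in infinitely many ways, so a solution of the homeomorphism problem is of no direct help.

Matou\v{s}ek, Sedgwick, Tancer and Wagner~\cite{mstw} proved that the problem is decidable for $M=S^3$. That case is already NP-hard~\cite{dmrst}. Other results concern manifolds bounded by tori. Jaco and Sedgwick~\cite{js} solved decision problems for the Dehn fillings of a knot manifold, and Schmalian~\cite{sch} has announced an algorithm that decides whether one 3-manifold is a Dehn filling of another. For a recent discussion of embeddings in general targets see~\cite{bd}. We know of no closed target other than $S^3$ for which the problem had been solved for arbitrary $X$.

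\begin{thm}\label{thm:graph}
Let $M$ be a closed orientable irreducible graph manifold that contains an incompressible torus. There is an algorithm which decides whether a given triangulated compact 3-manifold embeds in $M$.
\end{thm}

This covers all closed orientable Seifert fibred spaces with an essential vertical torus, and all orientable Sol manifolds. The full statement, theorem~\ref{thm:main}, allows connected sums and certain hyperbolic pieces. It has the following consequence.

\begin{thm}\label{thm:virtual}
Every closed orientable 3-manifold has a finite cover whose embedding problem is decidable.
\end{thm}

The method comes from Mijatovi\'c's work on triangulations of Seifert fibred spaces~\cite{mij}. He cuts along tori, and then reduces a circle bundle to a ball by means of vertical annuli and a horizontal surface. The horizontal surface has infinitely many positions, but they differ by twists along vertical annuli, so a simple one can be chosen. What is left takes place in a ball, where a theorem about $S^3$ applies.

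We use the same surfaces in $M$, and study how they meet an unknown copy of $X$. After twisting, part of each surface is attached to $\partial X$ along short curves. We add that part to $X$ and repeat, until the complement of $X$ lies in balls. The twists change the way in which the tori are glued, and we account for this by equations in $\SL$. The idea of finding a short meridian and attaching a 2-handle along it is taken from~\cite{mstw}. Averaging over boundary curves goes back to~\cite{jrs}.

We do not solve the problem for all targets. Atoroidal Seifert fibred spaces such as lens spaces are not covered, and neither is a general hyperbolic manifold. We make no claim about running time.

\section{\normalsize NORMAL SURFACES, DECOMPOSITIONS AND MATRICES}

All 3-manifolds are compact, PL and oriented, and embeddings preserve orientation. Nothing is lost by this, since an input has only finitely many orientations. Surfaces are properly embedded and two-sided, and may be disconnected. A surface is \emph{essential} if each component is incompressible and $\partial$-incompressible, and is not a sphere, a disc or boundary parallel. A sphere is called essential if it bounds no ball. We write $|P|$ for the number of components of $P$. The \emph{length} of a family of curves in a triangulated surface is the number of its intersections with the 1-skeleton.

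One can find an essential sphere, or a compressing disc for the boundary, whenever there is one~\cite{jt}. One can also decide whether a given manifold is homeomorphic to a fixed Haken manifold~\cite{mat} or to a fixed closed manifold~\cite{kup}. A homeomorphism can then be found by search. We use the main result of~\cite{mstw} as a black box.

\begin{thm}\label{thm:mstw}
There is an algorithm which decides whether a triangulated compact 3-manifold embeds in $S^3$.
\end{thm}

Let $X$ be connected and irreducible, with non-empty incompressible boundary, and not a ball. Its characteristic decomposition~\cite{joh,ns} is a minimal family $\cA$ of disjoint essential annuli and tori that cuts $X$ into pieces of the three kinds listed below. It can be computed~\cite{jt}. The boundary of a piece consists of its \emph{frontier}, made of copies of members of $\cA$, and its \emph{outer part}, which lies in $\partial X$. The curves separating the two form its \emph{pattern} $\Gamma$. The three kinds are:
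\begin{itemize}
\item $I$-bundles over surfaces of negative Euler characteristic, whose frontier is the vertical boundary;
\item Seifert pieces, in which the curves of $\Gamma$ are fibres;
\item simple pieces, which are of neither of the other kinds. In these, every incompressible torus, every incompressible annulus missing $\Gamma$, and every disc meeting $\Gamma$ in at most four points is boundary parallel.
\end{itemize}
By minimality, Seifert pieces meet each other only along tori, where their fibres have different slopes. Also, the fibration of an $I$-bundle piece never extends over an adjacent piece.

If an annulus of $\cA$ has no Seifert piece on either side, then it has a simple piece on at least one side. We replace it by two parallel copies, and regard the solid torus between them as a Seifert piece. Every annulus of $\cA$ now has a Seifert piece on exactly one side.

For a surface $R$ in a simple piece put $\gamma(R)=-\chi(R)+|\partial R\cap\Gamma|$.

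\begin{prop}\label{prop:simple}
For a triangulated simple piece one can compute a constant $C$ with the following property. Let $R$ be a connected surface with $\gamma(R)>0$ which is incompressible, and $\partial$-incompressible relative to $\Gamma$. Then an isotopy preserving $\Gamma$ takes $R$ to a normal surface of weight at most $C\gamma(R)$.
\end{prop}

This is established in the proof of theorem 6.3.17 of~\cite{mat}. A representative of least weight is a sum of fundamental surfaces, and theorem 4.1.36 and proposition 6.3.21 there rule out summands with $\gamma\le0$. Since $\gamma$ is additive, there are at most $\gamma(R)$ summands.

The next proposition is standard; see~\cite{hat,joh}.

\begin{prop}\label{prop:hv}
A surface in a Seifert or $I$-bundle piece which is incompressible, and $\partial$-incompressible relative to $\Gamma$, is isotopic to a vertical or a horizontal surface, apart from boundary parallel components.

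On each boundary torus of a Seifert piece choose a curve $s_j$ that meets every fibre $h$ once. If a horizontal surface meets a regular fibre $d$ times and has boundary classes $ds_j+n_jh$, then $\sum n_j=cd$. The rational number $c$ depends only on the piece and the curves $s_j$.
\end{prop}

We finish with a fact about matrices. A subset of $\ZZ^k$ is \emph{semilinear} if it is definable in Presburger arithmetic. One can decide whether an intersection of such sets is empty. The argument below is familiar from work on knapsack problems in groups, such as~\cite{klz}.

\begin{lem}\label{lem:parikh}
Fix a conjugacy class $K$ in $\SL$. Given matrices $a_i,u_i\in\SL$, the set of $(n_1,\dots,n_k)\in\ZZ^k$ with
$$a_0u_1^{n_1}a_1\cdots u_k^{n_k}a_k\in K$$
is semilinear and can be computed.
\end{lem}

\begin{proof}
The group $\SL$ is virtually free, so the words that represent elements of $K$ form a context-free language. This is due to Muller and Schupp~\cite{ms} for $K=\{1\}$, and is in~\cite{lev} for general $K$. Introduce a new letter for each $a_i$, $u_i$ and $u_i^{-1}$. The words in these letters that represent elements of $K$ form a preimage of that language under a homomorphism, which is again context-free. Intersect it with the regular language of words of the displayed shape. By Parikh's theorem~\cite{par}, the vectors counting the letters of the resulting words form a semilinear set. All these constructions are effective.
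\end{proof}

\section{\normalsize THE MAIN THEOREM}

We first describe the targets. A \emph{block} is a connected irreducible 3-manifold with infinite fundamental group whose boundary is a possibly empty union of incompressible tori.

\begin{defin}
A block $N$ is \emph{filled} by essential surfaces $S_1,\dots,S_r$ if for every homotopically non-trivial loop in $N$ there is an $i$ such that the loop cannot be homotoped off $S_i$.
\end{defin}

Each $S_i$ is embedded, but different ones may cross.

Every Seifert fibred block with non-empty boundary is filled by two surfaces. Let $S_1$ be a union of disjoint essential vertical annuli that cut it into fibred solid tori, and let $S_2$ be a two-sided horizontal surface. A loop that misses $S_1$ is homotopic to a power of a fibre. No non-trivial power of a fibre can be homotoped off $S_2$.

A closed Seifert fibred space with non-zero Euler number has no horizontal surface and is not filled. This is one reason why we cut along tori first.

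\begin{thm}\label{thm:main}
Let $M$ be a closed connected oriented 3-manifold. Suppose that each prime summand of $M$ is one of the following:
\begin{itemize}
\item[(a)] $S^3$ or $S^1\times S^2$;
\item[(b)] a filled block;
\item[(c)] an irreducible manifold that contains an incompressible torus, and in whose torus decomposition every hyperbolic piece is filled.
\end{itemize}
Then the embedding problem for $M$ is decidable.
\end{thm}

Throughout, $M$ is fixed, and the algorithm may use any finite amount of information about it.

In section~\ref{sec:twist} we bound the boundary of an essential surface, up to twisting, by a linear function of its Euler characteristic. In section~\ref{sec:enlarge} we use this bound to enlarge $X$ until it contains a prescribed surface of the target. Section~\ref{sec:filled} treats a single filled block, and section~\ref{sec:glue} puts the blocks back together. Torus bundles and reducible targets need extra arguments, which are given in section~\ref{sec:exc}.

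\section{\normalsize UNTWISTING ESSENTIAL SURFACES}\label{sec:twist}

In this section each component of $X$ is irreducible, has non-empty incompressible boundary and is not a ball. We define a group $G(X)$ of orientation preserving homeomorphisms of $X$, each of which preserves every boundary component. On a component $T^2\times I$ it is $\SL$, acting on the first factor. On any other component it has two kinds of generators.
\begin{itemize}
\item For each Seifert piece, and each two components of its outer part, choose a vertical annulus joining them and take the Dehn twist along it.
\item For each $I$-bundle piece, take the bundle homeomorphisms that are the identity on the frontier and preserve the orientation and the boundary components of $X$.
\end{itemize}
Let $T$ be a boundary torus that does not lie on a component $T^2\times I$. Generators of the second kind are the identity on $T$. Those of the first kind act on $T$ by twists along a single slope. So $G(X)$ acts on the union of all such tori through an abelian group, for which we know finitely many generators.

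Put $\|P\|=|\chi(P)|+|P|$. For an essential surface, $|\partial P|\le2\|P\|$.

\begin{thm}\label{thm:twist}
One can compute a constant $C$, depending only on the triangulated manifold $X$, with the following property. For every essential surface $P$ without closed components there is a $g\in G(X)$ such that $g(\partial P)$ is isotopic to a family of curves of length at most $C\|P\|$.
\end{thm}

\begin{proof}
We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ computable from $X$. We may assume that $X$ is connected. In $T^2\times I$ the surface consists of parallel annuli, and $\SL$ is transitive on slopes. In the twisted $I$-bundle over the Klein bottle it consists of annuli with one of two slopes. Assume from now on that $X$ is neither of these, and subdivide it so that $\cA$ is simplicial.

Isotope $P$ to minimise $|P\cap\cA|$. Push any component of $P$ that is parallel to an annulus of $\cA$ into the adjacent Seifert piece. The usual innermost disc and outermost arc arguments show that $P\cap\cA$ consists of essential curves and spanning arcs. They also show that the part of $P$ in each piece is incompressible, and $\partial$-incompressible relative to the pattern.

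By proposition~\ref{prop:hv} we can take $P$ to be vertical or horizontal in each $I$-bundle and each Seifert piece. If a Seifert piece is a twisted $I$-bundle over the Klein bottle with a torus as frontier, we choose the Seifert fibration in which $P$ is vertical. In a simple piece, no component of $P$ is an annulus missing the pattern or a disc with fewer than three arcs on the frontier. Such a component would be boundary parallel and could be pushed out of the piece.

For a component $R$ of $P$ cut along $\cA$, let $a(R)$ be the number of its arcs on the frontier, and put
$$\iota(R)=-\chi(R)+\tfrac12a(R).$$
These numbers are non-negative and add up to $|\chi(P)|$. In a simple piece $\gamma(R)=-\chi(R)+2a(R)$, and so $0<\gamma(R)\le10\,\iota(R)$.

\medskip\noindent\textbf{Claim.} If $P$ is horizontal of degree $d$ in a Seifert piece $\Sigma$, then $d\lesssim\|P\|$.

Let $\Sigma$ have base orbifold $O$ and $f$ frontier annuli. Its contribution to the sum of the $\iota(R)$ is $d(f/2-\chi(O))$. This proves the claim when $f/2-\chi(O)>0$. Otherwise $\Sigma$ is an $I$-bundle over an annulus or a M\"obius band, with the frontier as its vertical boundary. It is then adjacent to a simple piece, along an annulus that contains $d$ arcs of $P$. The inequality $\gamma\le10\iota$ in that piece proves the claim.

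\medskip
Every annulus of $\cA$ meets a Seifert piece. So the total number of arcs in $P\cap\cA$ is $\lesssim\|P\|$. We now shorten $\partial P$ in three steps.

First take a simple piece $U$, and apply proposition~\ref{prop:simple} to each component of $P\cap U$. Disjoint curves on a surface can be shortened simultaneously. So an isotopy that preserves the pattern gives $P\cap\partial U$ length $\lesssim\|P\|$. We extend this isotopy into the adjacent pieces by using a collar of the frontier.

Next take an $I$-bundle piece with base $F$. If $P$ is horizontal there, it misses the outer part. If it is vertical, it lies over a system of disjoint arcs and curves in $F$. Each curve gives a component of $P$, so the system has $\lesssim\|P\|$ members. Up to isotopy, parallel copies and homeomorphisms of $F$ that fix $\partial F$, there are only finitely many such systems. Hence an element of $G(X)$, followed by an isotopy, gives $P$ length $\lesssim\|P\|$ on the boundary of the piece.

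Finally take a Seifert piece $\Sigma$ that meets $\partial X$. If $P$ is vertical there, then $\partial P\cap\Sigma$ consists of at most $|\partial P|$ fibres, and there is nothing to do. Suppose that $P$ is horizontal of degree $d$. The pattern divides $\partial\Sigma$ into annuli and tori, which we call panels. Choose curves $s_j$ as in proposition~\ref{prop:hv}. The \emph{twisting number} of a panel is the algebraic intersection number of $P$ with $s_j$ inside that panel. If it equals $n$, then $P$ can be straightened in the panel, relative to the pattern, to have length $\lesssim d+|n|$. By proposition~\ref{prop:hv}, the sum of all the twisting numbers has absolute value $\lesssim d$.

The twisting number of a frontier panel is $\lesssim\|P\|$ in absolute value. If the panel faces a simple piece or an $I$-bundle and $P$ crosses its fibres, this follows from the first two steps. Otherwise it is a torus facing a Seifert piece. By the claim, $P$ then has intersection number $\lesssim\|P\|$ with the fibres from both sides. These are different slopes, so the two numbers bound the class of $P$ on the torus.

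The twist along a vertical annulus that joins two outer panels adds $d$ to one twisting number and subtracts $d$ from the other. It changes nothing else. Using these generators of $G(X)$, we bring the twisting numbers of all outer panels but one into the interval $[0,d)$. The last one is then $\lesssim\|P\|$ in absolute value, because the sum is. So $\partial P\cap\Sigma$ has length $\lesssim\|P\|$, and the theorem follows.
\end{proof}

\section{\normalsize ENLARGING THE SUBMANIFOLD}\label{sec:enlarge}

\subsection{\normalsize INSTANCES}

When we cut $X$ along a disc, we must remember that the two sides of the cut can be joined in the complement. When we cut the target along tori, we must remember what happens on its boundary. The next definition records both.

\begin{defin}
Let $N$ be a block or a closed connected manifold. An \emph{instance} for $N$ is a possibly disconnected 3-manifold $X$ with two further pieces of data. One is a union $\partial_*X$ of boundary tori, called the \emph{fixed} boundary. The other is an equivalence relation on the remaining boundary components, which are called \emph{free}.

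A \emph{solution} is an embedding $e\colon X\to N$ that maps $\partial_*X$ onto $\partial N$ and the rest of $X$ into the interior, and under which equivalent boundary components lie on the same region. Here a \emph{region} is a component of the closure of $N-e(X)$. The \emph{boundary value} of $e$ is the isotopy class of its restriction to $\partial_*X$.
\end{defin}

For closed $N$ the only possible boundary value is the empty map. Statements about boundary values are then statements about the existence of solutions.

Instances for $S^3$ can be decided by theorem~\ref{thm:mstw}. Indeed, if we join equivalent boundary components by 1-handles, then the resulting manifold embeds exactly when the instance has a solution.

An instance is \emph{terminal} if some component has no free boundary. Its solutions are then the homeomorphisms $X\to N$. An instance is \emph{reduced} if it is not terminal, and every component is irreducible, has incompressible boundary and is not a ball. Let $c(X)$ be the sum of the squares of the genera of the free boundary components. A solution \emph{carries} a surface $S\subset N$ if $S$ can be isotoped into its image.

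\begin{lem}\label{lem:reduce}
Let $N$ be a block. From an instance $X$ one can compute a finite list of terminal or reduced instances $X'$, with the same fixed boundary and with $c(X')\le c(X)$, such that the following hold.
\begin{itemize}
\item[(a)] Every boundary value of a member of the list is a boundary value of $X$.
\item[(b)] For every solution of $X$, some member has a solution with the same boundary value that carries every essential surface carried by the first.
\end{itemize}
\end{lem}

\begin{proof}
If the fixed boundary is compressible, there are no solutions and we discard the instance. Otherwise we apply the following operations until the instance is terminal or reduced.

\emph{Deleting a ball component.} The ball can be put back in whichever region the relation requires.

\emph{Cutting along a compressing disc for a free boundary component $F$.} We declare the one or two surfaces that come from $F$ to be equivalent to each other and to everything that was equivalent to $F$. A solution restricts to the cut manifold. Conversely, given a solution of the new instance, we restore the 1-handle along any arc in the appropriate region. This does not disconnect the region.

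\emph{Cutting along an essential sphere.} Cap off the two new boundary spheres. In any solution the sphere bounds a ball in $N$. So the capped manifold splits as $X_1\sqcup X_2$, with one cap in each part and no equivalence class divided, where $X_1$ has a solution in $N$ and $X_2$ has one in $S^3$. Conversely, two such solutions combine to give a solution in $N\#S^3=N$. We try all such splittings, test $X_2$ by theorem~\ref{thm:mstw}, and keep $X_1$ if the test succeeds.

The second operation lowers $c$. The other two do not raise $c$, and they lower the total number of prime summands other than $S^3$. So the process stops.

An essential surface in the image of $X$ can be moved off the disc or the sphere by swapping discs inside $X$. This does not change its isotopy class in $N$. No component of the surface lies in a ball, so it survives each operation.
\end{proof}

\subsection{\normalsize ADDING PART OF A SURFACE}

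Let $Q$ be a compact surface, and attach $Q\times I$ to the free boundary of $X$ along $\partial Q\times I$. Call the result $X'$. An equivalence relation on its free boundary is \emph{admissible} if any two equivalent components of $\partial X$ are joined by a path of the following kind. The path runs through $Q\times I$ and the free boundary of $X$, and may jump between equivalent components of $\partial X'$. With such a relation we call $X'$ an \emph{enlargement} of $X$.

A solution of an enlargement restricts to a solution of $X$. Conversely, if a solution of $X$ extends to an embedding of $X'$, then the relation of lying on the same region is admissible.

\begin{thm}\label{thm:enlarge}
Let $\cS$ be either the isotopy class of a fixed essential surface in a block $N$, or the set of all essential spheres in a closed reducible manifold $N$. From a reduced instance $X$ one can compute a finite list of enlargements with the following property. For every solution $e$ there is a $g\in G(X)$ such that $e\circ g^{-1}$ extends to a solution of a member $X'$ of the list, and one of the following holds.
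\begin{itemize}
\item[(a)] $X'$ is obtained by attaching a 2-handle along an essential curve, so that $c(X')<c(X)$.
\item[(b)] The image of $X'$ contains a member of $\cS$. For spheres, $X'=X\sqcup(S^2\times I)$ and the new component is a neighbourhood of an essential sphere.
\end{itemize}
\end{thm}

\begin{proof}
Identify $X$ with its image, and let $Y$ be the union of the regions. For $S\in\cS$ transverse to $\partial Y$, put $P=S\cap X$ and $Q=S\cap Y$. Let $\chi_-(P)$ be the sum of $\max(0,-\chi)$ over the components of $P$. Choose $S$ to minimise $(\chi_-(P),|\partial P|)$ lexicographically.

Suppose that some curve of $S\cap\partial Y$ is inessential in $\partial Y$, or that $P$ is compressible in $X$, or that $P$ has a $\partial$-compression towards the fixed boundary. Surger $S$ along the corresponding disc, chosen innermost in the first case. Discarding a sphere or a disc leaves a member of $\cS$. This lowers $|\partial P|$ without raising $\chi_-(P)$, which is impossible.

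Suppose that $P$ has a $\partial$-compression towards the free boundary. An isotopy of $S$ across the disc cuts $P$ along an essential arc. This either lowers $\chi_-(P)$, or turns an annulus into a disc and lowers $|\partial P|$. So it is impossible too. Since $\partial X$ is incompressible, $P$ has no disc components. Thus the components of $P$ that have boundary form an essential surface in $X$, and theorem~\ref{thm:twist} applies to any union of them.

\medskip\noindent\emph{Case 1: $Q$ has $k\ge1$ disc components.} If one of these discs is adjacent to an annulus component of $P$, apply theorem~\ref{thm:twist} to that annulus. After twisting, the boundary of the disc has length at most $C$.

Otherwise let $P'$ be the union of the components of $P$ that have boundary and negative Euler characteristic. It contains the boundaries of all $k$ discs. Since $\chi(Q)\le k$, we have
$$\|P'\|\le2|\chi(P)|\le2(k+|\chi(S)|).$$
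After twisting, the $k$ boundary curves have total length at most $2C(k+|\chi(S)|)$. So one of them has length at most $2C(1+|\chi(S)|)$.

In both situations we obtain (a), by listing the 2-handles along all essential curves up to that length in the free boundary.

\medskip\noindent\emph{Case 2: $Q$ has no disc components.} Every curve of $S\cap\partial Y$ is then essential in $S$. If $S$ is a sphere, it misses $\partial Y$. It cannot lie in the irreducible manifold $X$, so it lies in $Y$, and (b) holds.

Now let $S$ be an essential surface in a block. We would like to add all of $Q$ to $X$, but $Q$ may contain arbitrarily many annuli. In the rest of the proof, \emph{bounded} means bounded by a number computable from $X$ and the fixed data $N$ and $S$. By the Mayer--Vietoris sequence $b_i(Y)\le b_i(N)+b_i(\partial Y)$, so the Betti numbers of $Y$ are bounded.

Cut $Y$ along $Q$. Call a resulting piece \emph{plain} if it is a solid torus that meets $Q$ in a non-empty union of longitudinal annuli.

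\medskip\noindent\textbf{Claim.} The number of pieces that are not plain is bounded.

The boundary of each piece is a union of subsurfaces of $\partial Y$ and $S$ with $\chi\le0$, so it contains no spheres. The Euler characteristics of the pieces add up to $\chi(Y)+\chi(Q)\ge\chi(\partial Y)/2+\chi(S)$. So boundedly many pieces have $\chi<0$.

A piece with disconnected boundary has $b_2>0$. The sum of the second Betti numbers of the pieces is at most $b_2(Y)+|S|$, again by Mayer--Vietoris. So there are boundedly many of these as well.

Every other piece $R$ is bounded by one torus. For boundedly many of them, that torus is a component of $\partial Y$ or a side of a component of $S$. In the remaining ones, $\partial R$ contains an annulus $A$ of $Q$. Let $N_S$ be $N$ cut along $S$, and push the annulus $\partial R-\mathrm{int}(A)$ slightly into $R$. This gives an incompressible annulus in $N_S$, with boundary in a copy of $S$, which cuts off a copy of $R$. It is parallel into $S$ through that copy of $R$ only if $R$ is plain.

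Consider these annuli for all the non-plain $R$. They cut off disjoint submanifolds of $N_S$. By Kneser--Haken finiteness there is a number $\kappa$, depending only on $N$ and $S$, with the following property. If a component of $N_S$ contains more than $\kappa$ of the annuli, then some complementary region is a product, either between two of them or between one of them and $S$. This region is not a copy of any $R$. Each annulus in its frontier has a copy of some $R$ on the other side, so the component contains at most two annuli. Every component therefore contains at most $\max(\kappa,2)$ annuli, and the claim follows.

\medskip
Form the dual graph, with a vertex for each piece and an edge for each component of $Q$. Its number of components and its first Betti number are bounded by those of $Y$. Suppose that a plain vertex $R$ has valence one, or has valence two with distinct edges. Delete from $Q$ an annulus $A$ adjacent to $R$. A neighbourhood of $X\cup Q\cup R$ is isotopic to a neighbourhood of $X\cup(Q-A)$. The piece on the other side of $A$ absorbs $R$ and keeps its type.

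Repeat this as long as possible, and let $Q'$ be what remains of $Q$. Then $S$ can be isotoped into a neighbourhood $X'$ of $X\cup Q'$. Every plain vertex now has valence at least three, or forms a component of the graph together with a single loop. By the claim, the graph has boundedly many edges. So $|Q'|$ is bounded, and $|\chi(Q')|\le|\chi(S)|$.

The boundedly many curves of $\partial Q'$ lie on a union $P'$ of boundedly many components of $P$, and $|\chi(P')|\le|\chi(S)|$. By theorem~\ref{thm:twist}, $\partial Q'$ has bounded length after twisting. There are only finitely many ways to attach a thickened surface of bounded topological type along curves of bounded length. Listing them, with all admissible relations, gives (b).
\end{proof}

We now iterate. Write $G_*(X)$ for the group of isotopy classes of homeomorphisms of $\partial_*X$ induced by $G(X)$.

\begin{prop}\label{prop:iterate}
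Let $S_1,\dots,S_r$ be fixed essential surfaces in a block $N$. From an instance $X$ one can compute a finite list of terminal or reduced instances $X_\lambda$ with the same fixed boundary. Each comes with a product $W_\lambda=G_*(Z_k)\cdots G_*(Z_1)$, where the $Z_i$ are known reduced instances, and the following hold.
\begin{itemize}
\item[(a)] If $\beta$ is a boundary value of $X_\lambda$ and $w\in W_\lambda$, then $\beta w$ is a boundary value of $X$.
\item[(b)] Every boundary value of $X$ has this form, with $\beta$ the boundary value of a solution that carries every $S_i$.
\end{itemize}
\end{prop}

\begin{proof}
We build a tree of instances, each with a counter $j$. At the root $j=1$. At each node we first apply lemma~\ref{lem:reduce}. We stop at a terminal instance, or when $j=r+1$. Otherwise we apply theorem~\ref{thm:enlarge} to $S_j$, and record the group $G_*$ of the instance being enlarged. We keep $j$ for the enlargements listed under (a), and raise it by one for those listed under (b).

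Along any branch, $c$ decreases at every enlargement for which $j$ stays the same. So all branches are finite. Each node has finitely many children, so the tree is finite. Let the $X_\lambda$ be its leaves.

Part (a) holds because elements of $G$ preserve each boundary component, and so take solutions to solutions. For (b), follow a given solution down the tree. Twisting does not change its image and enlarging only increases it. By lemma~\ref{lem:reduce}(b), the solution at a node with counter $j$ therefore carries $S_1,\dots,S_{j-1}$. A solution of a terminal instance carries everything.
\end{proof}

\section{\normalsize EMBEDDINGS IN A FILLED BLOCK}\label{sec:filled}

When the surfaces fill, only the terminal leaves of the tree matter.

\begin{lem}\label{lem:fill}
Let the block $N$ be filled by $S_1,\dots,S_r$. Then no solution of a reduced instance carries every $S_i$.
\end{lem}

\begin{proof}
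Suppose that one does. Identify $X$ with its image, and let $Y\ne\emptyset$ be the union of the regions. For $j=0,\dots,r$ we construct a compact submanifold $Z$ of $\mathrm{int}(N)$ with three properties:
\begin{itemize}
\item $Y\subset\mathrm{int}(Z)$;
\item each component of $Z$ is $\pi_1$-injective in $N$;
\item every loop in $Z$ can be homotoped off each of $S_1,\dots,S_j$.
\end{itemize}
For $j=0$, take the complement of a thin collar of $\partial N$.

For the next step, let $S\subset X$ be isotopic to $S_{j+1}$ and transverse to $\partial Z$. Suppose that a curve of $S\cap\partial Z$ bounds a disc in $S$, and take an innermost such disc $E$. If $E\subset Z$, remove a neighbourhood of $E$ from $Z$. If not, add a neighbourhood of $E$ to $Z$. In the second case $\partial E$ is null-homotopic in $Z$, by injectivity, so the fundamental group is unchanged. Both moves preserve the three properties and remove a curve of $S\cap\partial Z$.

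Eventually all these curves are essential in $S$. The components of $S\cap Z$ are then $\pi_1$-injective. Cutting $Z$ along them completes the step.

For $j=r$ every component of $Z$ is simply connected, since the surfaces fill. So its boundary consists of spheres. Each of them bounds a ball in $N$, and $N$ is not simply connected, so one of these balls contains the component. Hence some region lies in a ball $B$ with $\partial B\subset X$. As $X$ is irreducible, $\partial B$ also bounds a ball in $X$, necessarily on the other side. This makes $N$ a 3-sphere, a contradiction.
\end{proof}

A filled block with boundary usually has infinitely many boundary values, and we need a finite description of them.

\begin{defin}
A \emph{twist family} is specified by a homeomorphism $f\colon\partial_*X\to\partial N$, by homeomorphisms $u_1,\dots,u_k$ of $\partial_*X$ that preserve each torus, and by a set of fixed tori called \emph{loose}. All maps preserve orientation. The family consists of the isotopy classes of homeomorphisms $\partial_*X\to\partial N$ that match up the tori as $f$ does and that, for some $(n_1,\dots,n_k)\in\ZZ^k$, agree with $fu_1^{n_1}\cdots u_k^{n_k}$ on all tori that are not loose.
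\end{defin}

\begin{thm}\label{thm:block}
Let $N$ be a filled block.
\begin{itemize}
\item[(a)] If $N$ is closed, one can decide whether an instance has a solution.
\item[(b)] If $N$ has boundary, and is hyperbolic or Seifert fibred but not $T^2\times I$, then the boundary values of an instance form a finite union of twist families, which can be computed.
\item[(c)] If $N=T^2\times I$, the same holds after composing the families with the action of $\SL$ on $N$.
\end{itemize}
\end{thm}

\begin{proof}
Apply proposition~\ref{prop:iterate} to the filling surfaces. By lemma~\ref{lem:fill} we may discard all leaves that are not terminal. For each terminal leaf we decide whether there is an orientation preserving homeomorphism $X_\lambda\to N$, and find one if so. This proves (a).

The other solutions of that leaf are obtained by composing with homeomorphisms of $N$. If $N$ is hyperbolic, these act on $\partial N$ through a finite group. If $N$ is Seifert fibred and is not $T^2\times I$, they act through a finite extension of the abelian group generated by twists along vertical annuli~\cite{joh}. For $T^2\times I$ they act through $\SL$ and an exchange of the two ends. So the boundary values of the leaf have the form stated in (b) or (c).

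It remains to see that composing a twist family with $G_*(Z)$, for a reduced instance $Z$, gives a twist family. A component $T^2\times I$ of $Z$ has at most one fixed end, because $Z$ is not terminal. The group $G_*(Z)$ acts on that end by all of $\SL$, independently of the other tori. We declare that torus loose. On the remaining tori $G_*(Z)$ is abelian with known generators, and we append these to the list of the $u_i$.
\end{proof}

\section{\normalsize REGLUING THE TORI}\label{sec:glue}

Let $M$ be as in theorem~\ref{thm:main}(c). If its torus decomposition is non-trivial, let $\cT$ be the union of the decomposing tori. Otherwise let $\cT$ be any incompressible torus. Cutting $M$ along $\cT$ gives blocks $N_v$ with non-empty boundary. Each is Seifert fibred or hyperbolic, and each is filled. A block $T^2\times I$ occurs only if $M$ is a torus bundle, a case that we postpone.

\begin{prop}\label{prop:glue}
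If $M$ is not a torus bundle, one can decide whether an instance for $M$ has a solution.
\end{prop}

\begin{proof}
Apply proposition~\ref{prop:iterate} to the single surface $\cT$ in the closed block $M$. Terminal leaves are settled by the homeomorphism problem. For each reduced leaf $X$, it suffices to give a test that succeeds if some solution carries $\cT$, and that succeeds only if there is a solution.

If a solution carries $\cT$, then $X$ contains a family $\cT'$ of $|\cT|$ disjoint incompressible tori which some solution maps onto $\cT$. Every component of $X$ has boundary. So each of these tori is parallel to a boundary torus or to a torus of the torus decomposition of $X$, or else is vertical in a Seifert piece. A base orbifold contains only finitely many systems of a given number of disjoint curves, up to homeomorphisms that fix its boundary and its cone points. These homeomorphisms lift to the piece and extend by the identity to $X$. We can therefore list finitely many candidates for $\cT'$, up to homeomorphisms of $X$ that preserve each boundary component.

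For each candidate, cut $X$ along $\cT'$ and declare the new boundary tori fixed. Distribute the components among the blocks $N_v$ in all ways that divide no equivalence class. This gives an instance $X_v$ for each $N_v$. Solutions of the $X_v$ fit together, after an isotopy, to a solution of $X$ exactly when their boundary values commute with the gluing maps of $\cT'$ and $\cT$.

Compute the boundary values by theorem~\ref{thm:block}(b), and choose one twist family for each $v$. There are finitely many choices. We keep those that send the two sides of each torus of $\cT'$ to the two sides of a torus of $\cT$.

Each torus of $\cT'$ now imposes one condition. If either of its sides is loose, the condition can always be met, whatever happens on the other tori. If not, choose bases for the first homology groups of the tori. The condition becomes an equation
$$a_0u_1^{n_1}a_1\cdots u_k^{n_k}a_k=1$$
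in $\SL$, whose unknowns are, up to sign, the exponents in the twist families. An unknown may occur more than once, and in several equations. Give each occurrence its own name. By lemma~\ref{lem:parikh}, each equation defines a computable semilinear set. The requirement that occurrences of the same unknown agree is linear. So we can decide whether the system has a solution.
\end{proof}

\section{\normalsize EXCEPTIONAL TARGETS}\label{sec:exc}

Let $M$ be a torus bundle with monodromy $\phi$, and let $\cT$ be a fibre. We follow the proof of proposition~\ref{prop:glue}, now using theorem~\ref{thm:block}(c). The boundary values on the two sides of $\cT'$ have the form $xb_+$ and $xb_-$. Here $(b_+,b_-)$ ranges over a twist family, and $x\in\SL$ is arbitrary.

If neither side is loose, the gluing condition reads
$$x^{-1}\phi x=b_-\psi\,b_+^{-1},$$
where $\psi$ is the gluing map of $\cT'$. It says that a product of powers lies in the conjugacy class of $\phi$. Lemma~\ref{lem:parikh} covers this as well. So instances for torus bundles are decidable.

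It remains to consider reducible targets.

\begin{prop}\label{prop:sum}
Let $M$ be a closed connected manifold. If instances are decidable for each irreducible prime summand of $M$, then they are decidable for $M$.
\end{prop}

\begin{proof}
We use induction on the number of prime summands of $M$, then on $c(X)$, and then on the number of prime summands of $X$. Summands $S^3$ are not counted. We may assume that $M$ is reducible. Terminal instances are settled by the homeomorphism problem. Balls and compressing discs are removed exactly as in lemma~\ref{lem:reduce}.

Suppose that $X$ contains an essential sphere. Cut along it and cap off, to obtain $X^\circ$. In a solution, the same operation turns $M$ into one of two things. One is a connected manifold $M'$ with $M=M'\#(S^1\times S^2)$. The other is a pair $M'\sqcup M''$ with $M=M'\#M''$. There are finitely many possibilities for $M'$ and $M''$.

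In the first case $X^\circ$ has a solution in $M'$. In the second it splits into instances with solutions in $M'$ and $M''$, with one cap in each. Conversely, any such solutions give a solution of $X$, by removing the caps and gluing the two spheres.

If the sphere is essential in $M$, the new targets have fewer summands. If it is not, one target is $S^3$, and the instance for the other is simpler than $X$. All these instances are decidable, by induction and theorem~\ref{thm:mstw}.

Finally suppose that $X$ is reduced, and apply theorem~\ref{thm:enlarge} to the essential spheres of $M$. The enlargements under (a) have smaller $c$. For the enlargements $X\sqcup(S^2\times I)$ under (b), we cut along the middle sphere as above. We need only consider the cases in which that sphere is essential in $M$, and in these the targets have fewer summands.
\end{proof}

\section{\normalsize CONCLUSION OF THE PROOF OF THEOREM~\ref{thm:main}}

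A non-orientable input does not embed in $M$. An orientable one gives an instance for each of its orientations, with no fixed boundary and with the trivial equivalence relation. By proposition~\ref{prop:sum} it is enough to decide instances for the irreducible summands of $M$. For $S^3$ this is theorem~\ref{thm:mstw}, and for a closed filled block it is theorem~\ref{thm:block}(a). For a summand of type (c) it is proposition~\ref{prop:glue}, together with the first part of section~\ref{sec:exc}. This proves theorem~\ref{thm:main}. A graph manifold has no hyperbolic pieces, so theorem~\ref{thm:graph} is a special case.

To prove theorem~\ref{thm:virtual}, we first show that every hyperbolic block $N$ has a filled finite cover. The group $\pi_1(N)$ acts freely on the CAT(0) cube complex dual to a finite family of immersed quasi-Fuchsian surfaces. For closed $N$ this is due to Bergeron and Wise~\cite{bw}, using the surfaces of Kahn and Markovi\'c~\cite{km}. For cusped $N$ it is due to Cooper and Futer~\cite{cf}. The surface subgroups are separable~\cite{agol,wise}. So there is a finite regular cover in which all lifts of the surfaces are homotopic to embeddings, and we may take them to be two-sided.

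Suppose that a loop in this cover can be homotoped off each of these surfaces. Then the corresponding group element has bounded orbits in the cube complex. It therefore fixes a point, and so is trivial. Hence the cover is filled. Any further finite cover is filled by the preimages of the same surfaces.

Now use geometrisation. A spherical manifold is covered by $S^3$, and an aspherical Seifert fibred space has a finite cover containing an incompressible torus. For a manifold with a non-trivial torus decomposition, the profinite topology of the fundamental group induces the full profinite topology on the group of each piece~\cite{wz}. So it has a finite cover in which every hyperbolic piece is filled.

Thus every prime manifold has a finite regular cover of type (a), (b) or (c). For a connected sum, map the fundamental group onto the product of the corresponding finite groups. The kernel defines a cover that is a connected sum of these covers and of copies of $S^1\times S^2$. Theorem~\ref{thm:main} applies to it, and theorem~\ref{thm:virtual} follows.

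\begin{thebibliography}{99}\small
\bibitem{agol} I. Agol, \emph{The virtual Haken conjecture}, Doc. Math. 18 (2013).
\bibitem{bd} G. Belletti and R. Detcherry, \emph{Embeddability between 3-manifolds is not stable}, arXiv:2604.22387.
\bibitem{bw} N. Bergeron and D. Wise, \emph{A boundary criterion for cubulation}, Amer. J. Math. 134 (2012).
\bibitem{cf} D. Cooper and D. Futer, \emph{Ubiquitous quasi-Fuchsian surfaces in cusped hyperbolic 3-manifolds}, Geom. Topol. 23 (2019).
\bibitem{dmrst} A. de Mesmay, Y. Rieck, E. Sedgwick and M. Tancer, \emph{Embeddability in $\mathbb{R}^3$ is NP-hard}, J. ACM 67 (2020).
\bibitem{hat} A. Hatcher, \emph{Notes on basic 3-manifold topology}.
\bibitem{jrs} W. Jaco, J. H. Rubinstein and E. Sedgwick, \emph{Finding planar surfaces in knot- and link-manifolds}, J. Knot Theory Ramifications 18 (2009).
\bibitem{js} W. Jaco and E. Sedgwick, \emph{Decision problems in the space of Dehn fillings}, Topology 42 (2003).
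\bibitem{jt} W. Jaco and J. Tollefson, \emph{Algorithms for the complete decomposition of a closed 3-manifold}, Illinois J. Math. 39 (1995).
\bibitem{joh} K. Johannson, \emph{Homotopy equivalences of 3-manifolds with boundaries}, Lecture Notes in Math. 761, Springer, 1979.
\bibitem{km} J. Kahn and V. Markovi\'c, \emph{Immersing almost geodesic surfaces in a closed hyperbolic three manifold}, Ann. of Math. 175 (2012).
\bibitem{klz} D. K\"onig, M. Lohrey and G. Zetzsche, \emph{Knapsack and subset sum problems in nilpotent, polycyclic, and co-context-free groups}, Contemp. Math. 677 (2016).
\bibitem{kup} G. Kuperberg, \emph{Algorithmic homeomorphism of 3-manifolds as a corollary of geometrization}, Pacific J. Math. 301 (2019).
\bibitem{lev} A. Levine, \emph{Subsets of groups with context-free preimages}, preprint, 2023.
\bibitem{mstw} J. Matou\v{s}ek, E. Sedgwick, M. Tancer and U. Wagner, \emph{Embeddability in the 3-sphere is decidable}, J. ACM 65 (2018).
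\bibitem{mat} S. Matveev, \emph{Algorithmic topology and classification of 3-manifolds}, 2nd ed., Springer, 2007.
\bibitem{mij} A. Mijatovi\'c, \emph{Triangulations of Seifert fibred manifolds}, Math. Ann. 330 (2004).
\bibitem{ms} D. Muller and P. Schupp, \emph{Groups, the theory of ends, and context-free languages}, J. Comput. System Sci. 26 (1983).
\bibitem{ns} W. Neumann and G. Swarup, \emph{Canonical decompositions of 3-manifolds}, Geom. Topol. 1 (1997).
\bibitem{par} R. Parikh, \emph{On context-free languages}, J. ACM 13 (1966).
\bibitem{sch} M. Schmalian, preprint on the recognition of Dehn fillings, 2025.
\bibitem{wz} H. Wilton and P. Zalesskii, \emph{Profinite properties of graph manifolds}, Geom. Dedicata 147 (2010).
\bibitem{wise} D. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Stud. 209, 2021.
\end{thebibliography}

\end{document}
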